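# DECAY OF QUANTUM CORRELATIONS IN A LATTICE BY POSITIVITY OF THE HEAT KERNEL

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Amour, Cancelier, Lévy-Bruhl and Nourrigat on the exponential decay of correlations in a lattice of quantum particles at high temperature. The four estimates of that theorem come from a single inequality, proved with the Feynman–Kac formula and the Cauchy–Schwarz inequality. No derivative of the pair interaction and no condition on Planck's constant are needed, and there is no loss in the rate of decay.

## 1. Introduction.

In a classical spin system at high temperature, the correlation of two local observables decays with the distance between their supports (see L. Gross [7]). Many quantum versions are known, for finite-dimensional spins ([6], [10]) and for unbounded spins ([3], [11]). For particles governed by a Schrödinger operator, with observables that are arbitrary bounded operators, such a result is the main theorem of Amour, Cancelier, Lévy-Bruhl and Nourrigat ([4], Theorem 1.3). Our purpose is to prove it by an elementary argument.

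Let us describe the model. Each site of $\mathbb Z^d$ carries a particle moving in $\mathbb R^p$. A *bond* is a pair $b=\{\lambda,\mu\}$ of distinct sites. Its length is $|b|=|\lambda-\mu|$, for any fixed norm, and we write $x_b=(x_\lambda,x_\mu)$. For a finite set $\Lambda\subset\mathbb Z^d$ and $h>0$, the Hamiltonian in $L^2((\mathbb R^p)^\Lambda)$ is
$$H_\Lambda=\sum_{\lambda\in\Lambda}\Big(-\frac{h^2}{2}\Delta_{x_\lambda}+V_0(x_\lambda)\Big)+\sum_{b\subset\Lambda}V_b(x_b).\tag{1.1}$$
We fix $\varepsilon\in\,]0,1[$ and make the following hypothesis on the real functions $V_0$ and $V_b$.

**(H)** *The function $V_0$ is Lipschitz and bounded from below, and $(1+|x|)e^{-tV_0(x)}$ is integrable for every $t>0$. The $V_b$ are continuous and bounded. Their sup norms $J_b$ satisfy, for some $J>0$ and every site $\lambda$,*
$$\sum_{b\ni\lambda}J_b\,\varepsilon^{-|b|}\le J.\tag{1.2}$$

The hypothesis $(H_\varepsilon)$ of [4] implies (H). In the notations of that paper, $V_0=A$, $V_{\{\lambda,\mu\}}=B_{\lambda,\mu}+B_{\mu,\lambda}$ and $J=2C_{0,0}(\varepsilon)$.

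Let $t>0$ be the inverse temperature. The operator $e^{-tH_\Lambda}$ is of trace class (Lemma 4.1), and we set
$$E_{\Lambda,t}(A)=\frac{\operatorname{Tr}(e^{-tH_\Lambda}A)}{\operatorname{Tr}e^{-tH_\Lambda}},\qquad \operatorname{Cov}_{\Lambda,t}(A,B)=E_{\Lambda,t}(AB)-E_{\Lambda,t}(A)E_{\Lambda,t}(B).\tag{1.3}$$
An operator is *supported* in $E\subset\Lambda$ if it acts only on the variables $x_\lambda$, $\lambda\in E$. A function is identified with the multiplication by this function. Its mean value is its integral against the normalized diagonal of the heat kernel, which also makes sense for functions of linear growth (Lemma 4.1). We write $\|\nabla f\|=\max_\lambda\sup_x|\nabla_{x_\lambda}f(x)|$.

**Theorem 1.1.** *Assume (H), and let $h>0$ and $0<t\le 1/(16J)$. Let $E_1$ and $E_2$ be disjoint nonempty subsets of a finite set $\Lambda$, and put*
$$\eta=32\,Jt\,\min(|E_1|,|E_2|)\ \varepsilon^{\operatorname{dist}(E_1,E_2)}.$$
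*Let $A$, $B$ be bounded operators, and $f$, $g$ bounded functions, with $A$, $f$ supported in $E_1$ and $B$, $g$ supported in $E_2$. Then:*

a) $\quad|\operatorname{Cov}_{\Lambda,t}(A,B)|\le\eta\,e^{4Jt|E_1\cup E_2|}\,\|A\|\,\|B\|$,

b) $\quad|\operatorname{Cov}_{\Lambda,t}(f,g)|\le\eta\,\|f\|\,\|g\|$,

c) $\quad|\operatorname{Cov}_{\Lambda,t}(A,g)|\le\eta\,e^{4Jt|E_1|}\,\|A\|\,\|g\|$.

*If $f$ has bounded first derivatives, without being necessarily bounded, then:*

d) $\quad|\operatorname{Cov}_{\Lambda,t}(f,g)|\le\eta\,|E_1|\,m(t,h)\,\|\nabla f\|\,\|g\|$,

*where $m$ is a continuous function on $]0,\infty[^2$, depending only on $V_0$ and $J$.*

This contains the four points of Theorem 1.3 of [4]. For any $\delta\in\,]\varepsilon,1[$, the constants of that theorem may be taken as
$$t_1(\varepsilon,\delta)=\frac1{16J},\qquad N(\varepsilon,\delta)=32J,\qquad M(n,t,h,\varepsilon,\delta)=32Jtn\,\max\big(e^{4Jtn},\,n\,m(t,h)\big).$$
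Thus $t_1$ is independent of the three sets, and $M$ is locally bounded in $(t,h)$, as required there. Moreover, the rate $\delta$ is replaced by $\varepsilon$, and the condition $ht\le T_0$ is removed.

The proof in [4] begins with a study, uniform in the dimension, of the nonlinear equation satisfied by the logarithm of the heat kernel. This logarithm is then decomposed into terms indexed by boxes. We neither use nor reprove these results. We do borrow four ideas from Section 7 of [4]: the doubling of variables, a Mayer expansion with nonnegative terms, the exchange of the two copies on a connected component, and the extraction of a chain joining the supports. The second is also the starting point of the random cluster model [5]. In [4] these ideas suffice for functions, but operators require a long additional argument (Section 8), with averages over a group and bounds on the derivatives of the terms.

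Here the expansion is made inside the Feynman–Kac integral, where the interaction is already a sum over bonds. Path integrals are standard in this subject [3], and a probabilistic approach is suggested in [4]. The essential point is that we expand the kernel at time $t/2$, seen as a vector in an $L^2$ space. Since all terms are nonnegative, pointwise bounds become $L^2$ bounds. An arbitrary operator is then handled by one application of the Cauchy–Schwarz inequality, which is (3.2) below.

For finite-dimensional spins, the closest proof is that of Kliesch, Gogolin, Kastoryano, Riera and Eisert [10], based on work of Hastings [8]. It also uses two copies, together with the power series of the exponential, an inclusion–exclusion over clusters, and a count of lattice animals. None of these three steps is needed here. In return, we use that the interactions are multiplication operators, and our dependence on the supports in a) and c) is not as good as the one obtained in [10] for spins. The kernel at time $t/2$ is known in physics as the thermofield double, and Hastings and Schmidhuber [9] use two copies of it to bound correlations in certain qubit models. Other arguments exchanging two copies appear in [1], [2] and [13].

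The expansion is given in Section 2 and the main estimate in Section 3. Theorem 1.1 is deduced in Section 4.

## 2. Expansion of the correlation.

*1. The Feynman–Kac formula.* We use the following classical result (B. Simon [12], Section 6). If $V$ is continuous and bounded from below on $\mathbb R^n$, then $\exp\big(-s(-\frac{h^2}2\Delta+V)\big)$ has the continuous integral kernel
$$(x,y)\longmapsto\int\exp\Big(-\int_0^sV(\gamma(\tau))\,d\tau\Big)\,dW^s_{x,y}(\gamma).\tag{2.1}$$
Here $W^s_{x,y}$ is the law of the Brownian bridge from $x$ to $y$ in time $s$, with diffusion constant $h^2$, multiplied by $(2\pi sh^2)^{-n/2}e^{-|x-y|^2/(2sh^2)}$. This positive measure is the product of the corresponding measures for the coordinates.

*2. Two copies at time $t/2$.* We take two copies of the system, with variables $x'$ and $x''$, and denote by $A'$ and $A''$ an operator $A$ acting on the first or the second copy. Let $\widetilde H=H'_\Lambda+H''_\Lambda$, and let $\widetilde E=E_{\Lambda,t}\otimes E_{\Lambda,t}$ be the associated mean value. For $A$ and $B$ bounded and supported in $E_1$ and $E_2$, expanding the product gives
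$$2\operatorname{Cov}_{\Lambda,t}(A,B)=\widetilde E(O),\qquad O=(A'-A'')(B'-B'').\tag{2.2}$$

Let $\Psi(X)$ be the integral kernel of $e^{-t\widetilde H/2}$, multiplied by the constant $\prod_{b\subset\Lambda}e^{tJ_b}$. Its variable is $X=(X_\lambda)_{\lambda\in\Lambda}$, with $X_\lambda=(x'_\lambda,x''_\lambda,y'_\lambda,y''_\lambda)$. Since $e^{-t\widetilde H/2}$ is Hilbert–Schmidt, $\Psi$ belongs to $L^2((\mathbb R^{4p})^\Lambda)$. Every bounded operator $P$ of the doubled system acts on this space through the variables $(x',x'')$. The identity $\operatorname{Tr}(e^{-t\widetilde H}P)=\operatorname{Tr}(e^{-t\widetilde H/2}Pe^{-t\widetilde H/2})$ then reads
$$\widetilde E(P)=\frac{\langle\Psi,P\Psi\rangle}{\|\Psi\|^2}.\tag{2.3}$$

*3. Mayer expansion.* At each site we consider pairs of trajectories $(\gamma'_\lambda,\gamma''_\lambda)$, with the positive measure
$$d\nu_{X_\lambda}=\exp\Big(-\int_0^{t/2}\big[V_0(\gamma'_\lambda)+V_0(\gamma''_\lambda)\big]d\tau\Big)\,dW^{t/2}_{x'_\lambda,y'_\lambda}(\gamma'_\lambda)\,dW^{t/2}_{x''_\lambda,y''_\lambda}(\gamma''_\lambda).$$
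To each bond we associate the function
$$w_b=\exp\Big(\int_0^{t/2}\big[2J_b-V_b(\gamma'_b)-V_b(\gamma''_b)\big]d\tau\Big)-1.$$
The integrand lies in $[0,4J_b]$, so that
$$0\le w_b\le r_b,\qquad r_b=e^{2tJ_b}-1.$$
By (2.1), $\Psi(X)=\int\prod_b(1+w_b)\prod_\lambda d\nu_{X_\lambda}$. Expanding the first product, we obtain a finite sum over the sets $\Gamma$ of bonds of $\Lambda$:
$$\Psi=\sum_\Gamma\Psi_\Gamma,\qquad \Psi_\Gamma(X)=\int\prod_{b\in\Gamma}w_b\ \prod_{\lambda\in\Lambda}d\nu_{X_\lambda}.\tag{2.4}$$

Two properties can be read on this formula. First, with the notation $r(D)=\prod_{b\in D}r_b$,
$$0\le\Psi_\Gamma\le r(D)\,\Psi_{\Gamma\setminus D}\qquad\text{if }D\subset\Gamma.\tag{2.5}$$
Secondly, let $Q\subset\Lambda$, and write $X=(X_Q,z)$, where $z=X_{\Lambda\setminus Q}$. If no bond of $\Gamma$ meets $Q$, the integral factorizes:
$$\Psi_\Gamma(X)=\phi(X_Q)\,\chi_\Gamma(z).\tag{2.6}$$
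Here $\chi_\Gamma\ge0$, and $\phi$ is the product of the total masses of the $\nu_{X_\lambda}$, $\lambda\in Q$. It is square integrable, being a product of one-site heat kernels, and it does not depend on $\Gamma$.

*4. Exchange of the copies.* We call *chain* a set of bonds $\{\lambda_0,\lambda_1\},\dots,\{\lambda_{n-1},\lambda_n\}$, where the $\lambda_i$ are distinct points of $\Lambda$, with $\lambda_0\in E_1$ and $\lambda_n\in E_2$. Necessarily $n\ge1$.

**Lemma 2.1.** *If $\Gamma_1\cup\Gamma_2$ contains no chain, then $\langle\Psi_{\Gamma_1},O\Psi_{\Gamma_2}\rangle=0$.*

*Proof.* Let $C$ be the set of sites which belong to $E_1$ or are connected to it by bonds of $\Gamma_1\cup\Gamma_2$. It is disjoint from $E_2$. Let $S$ be the unitary involution exchanging $(x'_\lambda,y'_\lambda)$ and $(x''_\lambda,y''_\lambda)$ for all $\lambda\in C$.

Each bond $b\in\Gamma_1\cup\Gamma_2$ has both ends in $C$, or none. Hence $w_b$ is unchanged when $\gamma'_\lambda$ and $\gamma''_\lambda$ are exchanged for all $\lambda\in C$. By (2.4), $S\Psi_{\Gamma_j}=\Psi_{\Gamma_j}$ for $j=1,2$.

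On the other hand, conjugation by $S$ exchanges $A'$ and $A''$, and fixes $B'$ and $B''$. Therefore $SOS=-O$, and the scalar product is equal to its opposite. $\square$

## 3. Estimation of the connected terms.

In the next statement, $Q$ stands for the set of sites where the observables are not multiplications. It may be empty.

**Proposition 3.1. (Main estimate).** *Let $Q\subset\Lambda$. Assume that the operator $O$ of (2.2) can be written $O=TF$, where $T$ is a bounded operator acting on the variables $(x'_Q,x''_Q)$, and $F$ is a bounded function of $(x'_{\Lambda\setminus Q},x''_{\Lambda\setminus Q})$. Then, with the hypotheses and notations of Theorem 1.1,*
$$|\operatorname{Cov}_{\Lambda,t}(A,B)|\le\frac\eta4\ e^{4Jt|Q|}\ \|T\|\ \widetilde E(|F|).\tag{3.1}$$

*Proof.* By (2.2)–(2.4) and Lemma 2.1,
$$2\|\Psi\|^2\,|\operatorname{Cov}_{\Lambda,t}(A,B)|\le\sum_{\pi\text{ chain}}I_\pi,\qquad I_\pi=\sum_{\Gamma_1\cup\Gamma_2\supset\pi}\big|\langle\Psi_{\Gamma_1},O\Psi_{\Gamma_2}\rangle\big|.$$

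*First step: one term.* Fix a chain $\pi$, and let $D$ be the set of bonds of $\Lambda$ which belong to $\pi$ or meet $Q$. Set $D_j=\Gamma_j\cap D$ and $R_j=\Gamma_j\setminus D$. By (2.5) and (2.6),
$$0\le\Psi_{\Gamma_j}(X_Q,z)\le r(D_j)\,\phi(X_Q)\,\chi_{R_j}(z).$$
For fixed $z$, we apply the Cauchy–Schwarz inequality in the variable $X_Q$:
$$\begin{aligned}\big|\langle\Psi_{\Gamma_1},O\Psi_{\Gamma_2}\rangle\big|&\le\|T\|\int|F(z)|\ \|\Psi_{\Gamma_1}(\cdot,z)\|_{L^2}\,\|\Psi_{\Gamma_2}(\cdot,z)\|_{L^2}\,dz\\&\le\|T\|\ r(D_1)\,r(D_2)\ \|\phi\|_{L^2}^2\int|F(z)|\,\chi_{R_1}(z)\,\chi_{R_2}(z)\,dz\\&=\|T\|\ r(D_1)\,r(D_2)\ \langle\Psi_{R_1},|F|\,\Psi_{R_2}\rangle.\end{aligned}\tag{3.2}$$
The last equality holds because $\Psi_{R_1}$ and $\Psi_{R_2}$ have the same factor $\phi$.

*Second step: one chain.* The condition $\Gamma_1\cup\Gamma_2\supset\pi$ involves only $(D_1,D_2)$, so the sums over $(R_1,R_2)$ and over $(D_1,D_2)$ separate. Since all terms of (2.4) are nonnegative,
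$$\sum_{R_1,R_2}\langle\Psi_{R_1},|F|\,\Psi_{R_2}\rangle\le\langle\Psi,|F|\,\Psi\rangle=\|\Psi\|^2\,\widetilde E(|F|).$$
A bond of $\pi$ must lie in at least one of $D_1$, $D_2$, and the other bonds of $D$ are unconstrained. Hence
$$\sum_{D_1\cup D_2\supset\pi}r(D_1)\,r(D_2)=\prod_{b\in\pi}\big((1+r_b)^2-1\big)\prod_{b\in D\setminus\pi}(1+r_b)^2.$$
We have $(1+r_b)^2=e^{4tJ_b}$. The bonds of $D\setminus\pi$ meet $Q$, so the last product is at most $e^{4Jt|Q|}$ by (1.2). Also $e^{4tJ_b}-1\le8tJ_b$, since $4tJ_b\le1$. Thus
$$I_\pi\le\|\Psi\|^2\,e^{4Jt|Q|}\,\|T\|\,\widetilde E(|F|)\ \prod_{b\in\pi}8tJ_b.$$

*Third step: all chains.* The total length of a chain is at least $\operatorname{dist}(E_1,E_2)$. We sum over $\lambda_n,\dots,\lambda_1$ successively with (1.2), and then over $\lambda_0\in E_1$. Since $8Jt\le1/2$,
$$\sum_\pi\prod_{b\in\pi}8tJ_b\le\varepsilon^{\operatorname{dist}(E_1,E_2)}\,|E_1|\sum_{n\ge1}(8Jt)^n\le16Jt\,|E_1|\,\varepsilon^{\operatorname{dist}(E_1,E_2)}.$$
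Starting from the other end, we may replace $|E_1|$ by $|E_2|$. The sum is therefore at most $\eta/2$, and (3.1) follows. $\square$

## 4. Proof of Theorem 1.1.

The first three points are particular cases of Proposition 3.1.

For a), take $Q=E_1\cup E_2$, $T=(A'-A'')(B'-B'')$ and $F=1$. Then $\|T\|\le4\|A\|\,\|B\|$.

For b), take $Q=\emptyset$, $T=1$ and $F=(f'-f'')(g'-g'')$. Then $|F|\le4\|f\|\,\|g\|$.

For c), take $Q=E_1$, $T=A'-A''$ and $F=g'-g''$. Then $\|T\|\le2\|A\|$ and $|F|\le2\|g\|$.

For d) we need a bound on the mean displacement of one particle. The proof uses only (2.1), and it also gives the trace class property announced in the introduction.

**Lemma 4.1.** *For all $t,h>0$, the operator $e^{-tH_\Lambda}$ is of trace class. There is a continuous function $m(t,h)$, depending only on $V_0$ and $J$, such that $E_{\Lambda,t}(|x_\lambda|)\le m(t,h)$ for every finite $\Lambda$ and every $\lambda\in\Lambda$.*

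*Proof.* Let $u_\Lambda(x)$ be the diagonal of the kernel of $e^{-tH_\Lambda}$, and let $u$ be this function for a single site. By (2.1),
$$u(x)=(2\pi th^2)^{-p/2}\ \mathbb E\exp\Big(-t\int_0^1V_0\big(x+h\sqrt t\,\beta_s\big)\,ds\Big),$$
where $\beta$ is a standard Brownian bridge on $[0,1]$. Let $L$ be the Lipschitz constant of $V_0$. The exponent differs from $-tV_0(x)$ by at most $Y=Lht^{3/2}\int_0^1|\beta_s|\,ds$.

Now $\beta_s$ has the law of $\sqrt{s(1-s)}\,G$, where $G$ is a standard Gaussian vector of $\mathbb R^p$. Jensen's inequality gives $\mathbb Ee^Y\le c$ and $\mathbb Ee^{-Y}\ge1/c$, with $c=\mathbb E\exp(Lht^{3/2}|G|)$. Hence
$$c^{-1}e^{-tV_0(x)}\le(2\pi th^2)^{p/2}\,u(x)\le c\,e^{-tV_0(x)}.\tag{4.1}$$
Since $\sum_{b\ni\lambda}|V_b|\le J$, formula (2.1) also gives
$$e^{-Jt}\le\frac{u_\Lambda(x)}{u(x_\lambda)\,u_{\Lambda\setminus\{\lambda\}}(x_{\Lambda\setminus\{\lambda\}})}\le e^{Jt},\tag{4.2}$$
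with $u_\emptyset=1$. By induction on $|\Lambda|$, $u_\Lambda$ is integrable. By the semigroup property, its integral is the squared Hilbert–Schmidt norm of $e^{-tH_\Lambda/2}$, so $e^{-tH_\Lambda}$ is of trace class. Finally, (4.1) and (4.2) yield
$$E_{\Lambda,t}(|x_\lambda|)\le m(t,h):=c^2e^{2Jt}\ \frac{\int|x|\,e^{-tV_0(x)}\,dx}{\int e^{-tV_0(x)}\,dx}.$$
This function is finite by (H), and continuous by dominated convergence. $\square$

*End of the proof of Theorem 1.1.* In the point d), we have
$$|f(x')-f(x'')|\le\|\nabla f\|\sum_{\lambda\in E_1}\big(|x'_\lambda|+|x''_\lambda|\big).$$
Let $f_n$ be $f$ followed by the nearest point projection onto the closed disc of radius $n$ centered at $0$. This bounded function satisfies the same inequality, with the same right-hand side. We apply Proposition 3.1 to $f_n$ and $g$, with $Q=\emptyset$, $T=1$ and $F=(f_n'-f_n'')(g'-g'')$. By Lemma 4.1,
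$$\widetilde E(|F|)\le4\,|E_1|\,m(t,h)\,\|\nabla f\|\,\|g\|.$$
This bounds $|\operatorname{Cov}_{\Lambda,t}(f_n,g)|$ by the right-hand side of d). Since $|f_n|\le|f|$ and $E_{\Lambda,t}(|f|)<\infty$, the point d) follows by dominated convergence as $n\to\infty$. $\square$
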